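# Using the Cayley Transform to Calculate SO(2N) Tensor and Spinor Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Building an SO(10) model requires its couplings to be expanded in SU(5) fields. The program of Bhagwagar and Syed does this for antisymmetric tensors by enumerating index assignments, and the terms it returns need not be independent. We solve the problem for every SO(2N) and any number of antisymmetric tensors and spinors. Each coefficient is a Taylor coefficient of $\det(1-A)^N$ times a monomial in the entries of the Cayley transform of a small antisymmetric matrix $A$. We also construct an explicit basis of index contractions for the invariants of the traceless SU(N) fields that occur, with a rule that reduces any contraction to this basis. Every coupling thus has a unique normal form, computable in time polynomial in $N$ when the number of fields is fixed. For cubic tensor couplings the reduction is carried out in closed form. As an example, the 27 published terms of $210^3$ reduce to 23 independent ones.

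## 1 Introduction

The gauge group of the Standard Model and one full family of its fermions fit into SO(10) and its 16-dimensional spinor [1]. Breaking this symmetry requires Higgs fields such as the 45, 120, 126 and 210. To extract masses and interactions, their couplings must be rewritten in terms of the fields of a subgroup.

For SU(5)×U(1), the standard tools are the oscillator method of Mohapatra and Sakita [2] and the expansion in reducible tensors of Nath and Syed [3]. Bhagwagar and Syed [4] automated the latter for antisymmetric tensors of SO(10). Their program generates $2^q$ terms for $q$ contracted index pairs, substitutes stored SU(5) decompositions, and collects terms by renaming indices. They name spinors and other orthogonal groups as desirable extensions.

There is a further difficulty. Antisymmetrizing six SU(5) indices gives zero, and renaming indices does not detect the resulting identities. The output can therefore contain terms that are dependent or that vanish.

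In this paper we obtain the following results, valid for all $N$.

1. A single formula gives the SU(N) expansion of every coupling of antisymmetric tensors and spinors, including those containing the SO(2N) Levi-Civita symbol (Theorem 1).
2. An explicit set of contractions is a basis of the SU(N) invariants that can occur, and a terminating rule removes all the others (Theorem 2).
3. For three tensors, the coefficients of the independent invariants are given in closed form (Theorem 3).

Several other approaches exist. Aulakh and Girdhar [5] decompose SO(10) invariants under the Pati–Salam group. Fukuyama et al. [6] and Chen, Zhang and Bai [7] tabulate the cubic coefficients needed for mass matrices, in which one field is a Standard Model singlet. SOSpin [8] evaluates Yukawa couplings of SO(2N). GroupMath [9] and the recent package [10] construct invariant tensors for a specified group and list of representations. To our knowledge, none of these gives a formula for general $N$ and general order.

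Our ingredients are classical. They are the Lefschetz decomposition [11], Gaussian calculus with anticommuting variables [12], and the link between Cayley transforms and spinors (see [13]). The closest precedents for Theorem 2 are the bases of Baik and Rains [14] and of Erickson and Hunziker [15], which concern tensors without trace conditions. We follow [14] in straightening first and then counting with a Robinson–Schensted type bijection. The count uses Stembridge's rational tableaux [16] and the growth diagrams of [17]. The new point is to impose tracelessness and finite $N$ together.

Section 2 describes the method and Section 3 applies it. Section 4 discusses its scope. The proofs are in the appendices.

## 2 Materials and Methods

For a matrix $M$ of non-negative integers and a matrix $C$ of commuting quantities, we write

$$C^M=\prod_{u,v}C_{uv}^{M_{uv}},\qquad M!=\prod_{u,v}M_{uv}!,\qquad \binom ML=\prod_{u,v}\binom{M_{uv}}{L_{uv}},\qquad |M|=\sum_{u,v}M_{uv}.$$

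Square brackets, as in $[z^p]f$, denote a Taylor coefficient.

### 2.1 Input Phase

A coupling has $n$ *slots*. Slot $v$ carries anticommuting variables $\theta_v^\mu$, $\mu=1,\dots,2N$, and an antisymmetric tensor of rank $p=p_v\le 2N$:

$$\Phi_v=\frac1{p!}\Phi_{\mu_1\dots\mu_p}\theta_v^{\mu_1}\cdots\theta_v^{\mu_p}.$$

In a *tensor slot* this is a field. In a *spinor slot* it is a bilinear,

$$\Phi_{\mu_1\dots\mu_p}=\langle\chi|\Gamma_{[\mu_p}\cdots\Gamma_{\mu_1]}|\psi\rangle ,$$

where the antisymmetrization has unit weight.

The input is a symmetric matrix $m$ with zero diagonal and row sums $p_v$. Its entry $m_{uv}$ is the number of indices shared by slots $u$ and $v$. Using left derivatives, the coupling is

$$W_m=\prod_{u<v}\frac{D_{uv}^{\,m_{uv}}}{m_{uv}!}\;\Phi_1\cdots\Phi_n,\qquad D_{uv}=\sum_\mu\frac{\partial}{\partial\theta_v^\mu}\frac{\partial}{\partial\theta_u^\mu}.\tag{1}$$

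This is the usual index contraction divided by $\prod_{u<v}m_{uv}!$. Its sign is that of the permutation which brings contracted indices together in pairs, with the earlier slot first.

Every invariant multilinear coupling of antisymmetric tensors and spinors is a linear combination of the $W_m$, provided one slot may be replaced by its dual (Appendix A).

### 2.2 Normalization Phase

In each slot, set

$$\xi_k=\frac{\theta^{2k}-i\theta^{2k-1}}{\sqrt2},\qquad \eta^k=\frac{\theta^{2k}+i\theta^{2k-1}}{\sqrt2},\qquad \Omega=\sum_{k=1}^N\eta^k\xi_k .$$

A *field of type* $(a,b)$, with $a+b\le N$, is

$$H=\frac1{a!\,b!}H^{i_1\dots i_a}_{j_1\dots j_b}\,\xi_{i_1}\cdots\xi_{i_a}\eta^{j_1}\cdots\eta^{j_b}$$

with traceless coefficients. These fields form an irreducible representation of SU(N).

A tensor of rank $p$ contains one field of each type with $a+b\equiv p \pmod 2$ and $a+b\le\min(p,2N-p)$:

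$$\Phi=\sum_{a,b}\beta^{-1/2}\,\frac{\Omega^r}{r!}\,H_{a,b},\qquad r=\frac{p-a-b}2,\qquad \beta=\binom{N-a-b}{r}.\tag{2}$$

The factors $\beta$ make the kinetic terms canonical: $|\Phi|^2/p!=\sum|H_{a,b}|^2/(a!\,b!)$, where $|\cdot|^2$ is the sum over all index values.

Dualization replaces $p$ by $2N-p$ and $H_{a,b}$ by $(-1)^bH_{a,b}$. At rank $N$, the two irreducible halves therefore consist of the fields with $b$ even and those with $b$ odd. For SO(10) these are the $\overline{126}$ and the 126.

For spinors we use fermionic oscillators, with $\Gamma_{2k}=f_k+f_k^\dagger$ and $\Gamma_{2k-1}=i(f_k^\dagger-f_k)$. We write

$$|\psi\rangle=\psi(f^\dagger)|0\rangle,\qquad \langle\chi|=\langle0|\chi(f).$$

The homogeneous parts $\psi_a(\xi)$ and $\chi_b(\eta)$ are fields of types $(a,0)$ and $(0,b)$. Charge conjugation allows any spinor to be entered in either role. In a spinor slot, $H_{a,b}$ will mean $\psi_a(\xi)\chi_b(\eta)$.

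### 2.3 Generation Phase

Let $M$ be an $n\times n$ matrix of non-negative integers with row sums $a_v$ and column sums $b_v$. Let $H_v$ be the component $H_{a_v,b_v}$ of slot $v$. Define

$$I_M=\frac{X^M}{M!}\,H_1\cdots H_n,\qquad X_{uv}=\sum_i\frac{\partial}{\partial\eta_v^i}\frac{\partial}{\partial\xi_{u,i}}.\tag{3}$$

Thus $I_M$ contracts $M_{uv}$ upper indices of $H_u$ with lower indices of $H_v$, and divides by $M!$. Its sign is that of the permutation which brings contracted indices together, with the upper index first.

Let $A$ be an antisymmetric $n\times n$ matrix of commuting variables, and put $A^m=\prod_{u<v}A_{uv}^{m_{uv}}$. Define the integers

$$K_m(M)=[A^m]\ \det(1-A)^N\,C^M,\qquad C=(1+A)(1-A)^{-1}.\tag{4}$$

**Theorem 1.** *For all $N$, $n$ and $m$,*

$$\boxed{\;W_m=\sum_M\ \prod_{v\ \mathrm{tensor}}\big(2^{a_v+b_v}\beta_v\big)^{-1/2}\ K_m(M)\,I_M\;}\tag{5}$$

*The sum runs over all $M$ such that each $(a_v,b_v)$ labels a component of slot $v$, and $M_{vv}=0$ in tensor slots.*

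The proof is in Appendix B. The size of $C$ is the number of slots, and $N$ enters (4) only as an exponent.

### 2.4 Simplification Phase

Split each spinor slot into two adjacent vertices, one for $\psi$ and one for $\chi$. Each tensor slot is one vertex. Number the vertices from left to right.

Fix their types $(a_v,b_v)$, with $\sum a_v=\sum b_v=d$. Let $\mathcal M$ be the set of non-negative integer matrices with zero diagonal, row sums $a_v$ and column sums $b_v$. We regard $M\in\mathcal M$ as a multiset of *arcs*, with $M_{uv}$ copies of $u\to v$. An arc is rightward if $u<v$ and leftward otherwise. Its length is $|u-v|$.

**Definition.** An *obstruction at $v$* is a multiset of $N+1$ arcs with the following properties.

- (i) The closed interval spanned by each arc contains $v$.
- (ii) No arc lies inside another of the same direction, strictly at both ends.
- (iii) At least one of these three kinds of arc is absent: a rightward arc with $v$ in its interior, a leftward arc ending at $v$, a leftward arc starting at $v$.

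The matrix $M$ is *admissible* if it contains no obstruction at any vertex.

We compare matrices lexicographically by the triple

$$\Big(\text{total length},\ \ \text{number of rightward arcs},\ \ -\sum\text{length}^2\Big).\tag{6}$$

**Theorem 2.**

*(a) For every non-negative integer matrix $L$ with $|L|=d-N-1$,*

$$\sum_{M'\in\mathcal M}\binom{M'}{L}I_{M'}=0.\tag{7}$$

*(b) If $M$ contains an obstruction $O$ and $L=M-O$, then (7) expresses $I_M$ through strictly smaller matrices.*

*(c) The $I_M$ with $M$ admissible form a basis of the SU(N)-invariant multilinear forms in fields of the given types.*

The proof is in Appendix C. To simplify (5), apply (b) to the inadmissible terms, starting with the largest. By (c), the result does not depend on the obstructions chosen, and no further linear identity remains.

### 2.5 Output Phase

**Repeated fields.** If one commuting tensor field fills several slots, average (5) over the permutations of those slots before simplifying. Each permutation sends $I_M$ to some $\pm I_{M'}$. A polynomial is determined by its polarization, so the output is again unique. It is zero exactly when the coupling vanishes.

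**Running time.** Fix $n$. There are at most $(N+1)^{n^2}$ matrices $M$. Each $K_m(M)$ comes from an integer power series in $\binom n2$ variables, truncated at degree $2N$ in each. An obstruction can be found by trying all $O\le M$. The relations in (b) then form a triangular system whose integer entries have polynomial length.

The normal form is therefore obtained in time polynomial in $N$, with the square roots in (5) kept symbolic. By comparison, direct enumeration for three tensors of rank $N$ starts from $2^{3N/2}$ terms.

**Standard Model fields.** Split the index $i$ into ranges of sizes $N'$ and $N''$, and apply (2) in each range. Then $X=X'+X''$, and the computation of Appendix B factorizes. For tensor fields, the coefficient of

$$\frac{X'^{M'}X''^{M''}}{M'!\,M''!}H_1\cdots H_n$$

is the product of the two sets of normalization factors in (5), times

$$\sum_{m'+m''=m}K^{(N')}_{m'}(M')\,K^{(N'')}_{m''}(M'').$$

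Here $m'$ is restricted to have row sums $a'_v+b'_v+2r'_v$. Pairs of admissible matrices give independent invariants. The choice $(N',N'')=(3,2)$ expands an SO(10) coupling in multiplets of SU(3)×SU(2)×U(1).

## 3 Results

### 3.1 Quadratic Couplings

For two slots, put $A_{12}=z$. Then $\det(1-A)=1+z^2$ and

$$C_{11}=C_{22}=\frac{1-z^2}{1+z^2},\qquad C_{12}=-C_{21}=\frac{2z}{1+z^2}.\tag{8}$$

For two tensors of rank $p$, take $M_{12}=a$ and $M_{21}=b$. Then $K_m(M)=(-1)^b2^{a+b}\beta$, so

$$W_m=\sum_{a,b}(-1)^bI_M .$$

### 3.2 Cubic Couplings

#### 3.2.1 Tensor × spinor × spinor

Put the tensor in slot 1 and the bilinear in slot 2. Let $M_{12}=a$, $M_{21}=b$ and $M_{22}=k$. Theorem 2 shows that $I_M=0$ when $a+b+k>N$. Equation (8) gives

$$W_m=\sum_{a,b}\ \sum_{k\le N-a-b}(-1)^b\sqrt{\frac{2^{a+b}}{\beta}}\ \Big([s^r]\,(1-s)^k(1+s)^{N-a-b-k}\Big)\,I_M .$$

All Yukawa coefficients are thus values of Krawtchouk polynomials. For the singlet in the 45 of SO(10), the polynomial is $5-2k$. At $k=0,2,4$ it gives $5,1,-3$, the U(1) charges in the 16.

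#### 3.2.2 Three tensors

Put $A_{12}=z$, $A_{23}=x$ and $A_{31}=y$. Then $\det(1-A)=\Delta=1+x^2+y^2+z^2$. Off the diagonal, $C=2F/\Delta$, where

$$F_{12},F_{21}=xy\pm z,\qquad F_{23},F_{32}=yz\pm x,\qquad F_{31},F_{13}=zx\pm y .$$

Let $P$ be the matrix of the three arcs $1\to2\to3\to1$, and let $Q=P^{\mathsf T}$. Two $3\times3$ matrices with zero diagonal and equal row and column sums differ by a multiple of $Q-P$. Hence a nonempty $\mathcal M$ consists of

$$M_k=M_0+k(Q-P),\qquad 0\le k\le\kappa,$$

where $k$ is the smallest of the entries $(2,1)$, $(3,2)$, $(1,3)$ of $M_k$. Put $e=\max(0,d-N)$.

**Theorem 3.** *The invariants of three fields of the given types have the basis*

$$J_j=\sum_{k=0}^j\binom{e-1+j-k}{j-k}I_{M_k},\qquad 0\le j\le\kappa-e .$$

*There are none if $e>\kappa$. The coefficient of $J_j$ in $W_m$ is*

$$\frac{(-1)^{m_{13}}}{\sqrt{\beta_1\beta_2\beta_3}}\ \big[x^{m_{23}}y^{m_{13}}z^{m_{12}}\big]\ (2xyz)^e\,\Delta^{N-d+e}\,F^{M_j-eP}.\tag{9}$$

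For $e=0$, read $J_j=I_{M_j}$. The proof is in Appendix D.

#### 3.2.3 210 × 210 × 210

Here $N=5$ and every $m_{uv}=2$ for $u\neq v$, so $\Phi_{\alpha\beta\gamma\delta}\Phi_{\gamma\delta\rho\sigma}\Phi_{\rho\sigma\alpha\beta}=-8W_m$.

The fields $1,\,24,\,75,\,10,\,40,\,\overline5$ have types $(0,0)$, $(1,1)$, $(2,2)$, $(2,0)$, $(3,1)$, $(4,0)$. Conjugation exchanges $a$ and $b$. The factor $\beta$ is 10 for the singlet, 3 for the $24$, $10$ and $\overline{10}$, and 1 otherwise.

The table lists the terms $c\,I_M/\sqrt{\beta_1\beta_2\beta_3}$ obtained from (9), written with admissible matrices $M=(M_{12}M_{23}M_{31};M_{21}M_{32}M_{13})$.

| Fields | $M$ | $c$ |
|---|---|---|
| $1,1,1$ | (000;000) | 60 |
| $1,24,24$ | (010;010) | −3 |
| $1,75,75$ | (020;020) | −2 |
| $1,10,\overline{10}$ | (020;000) | 9 |
| $1,\overline5,5$ | (040;000) | 6 |
| $24,24,24$ | (111;000), (000;111) | 7, 7 |
| $24,24,75$ | (011;011) | 1 |
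| $24,75,75$ | (121;010), (010;121) | −1, −1 |
| $75,75,75$ | (111;111) | −2 |
| $10,\overline{10},24$ | (100;011) | −1 |
| $10,\overline{10},75$ | (000;022) | 5 |
| $40,\overline{10},24$ † | (201;001) | −1 |
| $40,\overline{10},75$ † | (101;012) | 1 |
| $40,24,\overline{40}$ | (111;002), (000;113) | −1, 3 |
| $40,75,\overline{40}$ | (110;112) | 2 |
| $\overline5,5,24$ | (300;011) | 3 |
| $\overline5,\overline{10},\overline{10}$ † | (200;002) | −3 |
| $\overline5,\overline{10},\overline{40}$ † | (100;013) | −3 |

Each row marked † has a conjugate row, with $M$ transposed and the same $c$. Other orderings of the fields follow from the symmetry of $W_m$. All remaining terms vanish.

For a single 210, the two entries in the $24^3$ row coincide, as do those in the $24\cdot75^2$ row. This leaves 23 independent terms, against the 27 printed in [4]. The difference arises as follows.

- The $\overline5\cdot\overline{40}\cdot\overline{40}$ term and its conjugate vanish identically, since $e=1$ and $\kappa=0$.
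- The two $40\cdot75\cdot\overline{40}$ terms are proportional.
- The two $75^3$ terms are proportional, because (7) gives

$$H^{ij}_{kl}H^{kl}_{mn}H^{mn}_{ij}=4\,H^{ik}_{jl}H^{lm}_{kn}H^{jn}_{im}.$$

As a check, the first three rows give, with $h$ the singlet,

$$W_m\supset\frac1{\sqrt{10}}\Big[6h^3+3h\Big(H^i_jH^j_i-2\cdot\tfrac14H^{ij}_{kl}H^{kl}_{ij}\Big)\Big].$$

The ratios $6:1:-2$ agree with Eq. (28) of [7].

The fields of [4] are $\pm\sqrt{24}$ times ours. After this conversion, the unsimplified coefficients in (5) agree in absolute value with those printed there, except for a factor $\sqrt2$ for each 75. The printed output of [4] normalizes the 75 differently, by this factor, from its own appendix.

### 3.3 Quartic Couplings

Four spinors occupy two slots and are covered by (8). Two spinors and two tensors occupy three slots. They use the matrix of Section 3.2.2, together with $C_{33}=(1+z^2-x^2-y^2)/\Delta$.

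For four tensors, put $s=\sum_{u<v}A_{uv}^2$. The Cayley–Hamilton theorem gives

$$\det(1-A)=1+s+(\operatorname{Pf}A)^2,\qquad C=2\,\frac{(1+s)(1+A)+A^2+A^3}{\det(1-A)}-1 .$$

These expressions and (5) give all quartic tensor couplings for all $N$. In SU(5), no simplification is needed when $d\le5$. When $d=6$, as for $75\cdot75\cdot24\cdot24$, the only relation is $\sum_MI_M=0$.

A last example is $\Phi_{\alpha\beta\gamma\delta}\Sigma_{\alpha\beta\rho}\Sigma_{\gamma\delta\sigma}Y_{\rho\sigma}$, of type $210\times120\times120\times45$. It is odd under exchange of the two 120's. With a single 120 its normal form is therefore zero, whereas the expansion in [4] has sixteen terms.

## 4 Discussion

The SU(N) expansion of any coupling of antisymmetric tensors and spinors is determined by one determinant and one Cayley transform. Theorem 2 makes the expansion unique. The method needs no stored decompositions, multiplication of Levi-Civita symbols, or search over index renamings.

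There are three limitations. First, the exponent in the running time grows with the number of fields. Second, beyond the cases of Section 3.2, the reduced coefficients come from a finite recursion rather than a closed formula. Third, representations such as the 54 and 144 must be entered as products of several fields. Theorem 1 then applies by linearity, but Theorem 2 does not account for their additional symmetry and trace conditions.

The examples were worked by hand, and no implementation is reported.

## Appendix A. SO(2N) fields in a U(N) basis

Let $V=\mathbb C^N$, and let $\mathcal P^{a,b}$ be the space of fields of type $(a,b)$. We use the Lefschetz decomposition [11]: the exterior algebra in $\xi,\eta$ is the orthogonal sum of the spaces $\Omega^r\mathcal P^{a,b}$ with $0\le r\le N-a-b$. Each $\mathcal P^{a,b}$ is irreducible under U(N), with highest weight vector

$$H_0=\xi_1\cdots\xi_a\,\eta^{N-b+1}\cdots\eta^N .$$

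At the level of characters,

$$\mathcal P^{a,b}=\Lambda^aV\otimes\Lambda^bV^*-\Lambda^{a-1}V\otimes\Lambda^{b-1}V^*.\tag{10}$$

**Normalization.** The element $\Omega^rH_0/r!$ equals $H_0$ times the $r$-th elementary symmetric function of the $\eta^i\xi_i$ with $a<i\le N-b$. It is a sum of $\beta$ orthonormal monomials. Schur's lemma then gives the normalization in (2).

**Duals.** Define $\star\Phi=\Phi(\partial/\partial\theta)\,\Omega^N/N!$. This is the Hodge dual, up to a phase depending only on $N$ and $p$. In $\Phi$, the substitution sends $\xi_i$ to $\partial/\partial\eta^i$ and $\eta^i$ to $\partial/\partial\xi_i$. Applied to $\eta^i\xi_i$, the images of $\xi_i$, $\eta^i$ and $\eta^i\xi_i$ give $\xi_i$, $-\eta^i$ and $1$ respectively. Therefore

$$\star\frac{\Omega^rH}{r!}=(-1)^b\frac{\Omega^{N-a-b-r}H}{(N-a-b-r)!}$$

for $H=H_0$, and by equivariance for all $H\in\mathcal P^{a,b}$. This is Weil's identity. Since $\beta$ is unchanged, it proves the dualization rule of Section 2.2.

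**Completeness.** An invariant contains an even number of spinors, because $-1\in\mathrm{Spin}(2N)$ acts trivially on tensors. The product of the spinor space with its dual is the sum of the antisymmetric tensors of ranks $0,\dots,2N$. So spinors may be paired into slots.

An SO(2N)-invariant form is the sum of an O(2N)-invariant form and one that transforms by the determinant. Dualizing one slot turns the second kind into the first. In a spinor slot, this amounts to inserting the chirality matrix, up to a phase. By the first fundamental theorem [18], O(2N) invariants are spanned by complete contractions. For antisymmetric tensors these are the $W_m$.

## Appendix B. Proof of Theorem 1

For any $n\times n$ matrix $Z$, and any polynomial $G$ in the anticommuting variables, put

$$\langle G\rangle_Z=\exp\Big(\sum_{u,v}Z_{uv}X_{uv}\Big)G\,\Big|_{\xi=\eta=0}.$$

The change of variables in Section 2.2 gives $D_{uv}=X_{uv}-X_{vu}$. Hence

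$$W_m=[A^m]\langle\Phi_1\cdots\Phi_n\rangle_A,\qquad \langle H_1\cdots H_n\rangle_Z=\sum_MZ^MI_M .\tag{11}$$

### B.1 A Gaussian identity

Let $T=\operatorname{diag}(t_v)$, with $1-ZT$ invertible. We claim that

$$\big\langle e^{\sum t_v\Omega_v}G\big\rangle_Z=\det(1-ZT)^N\,\langle G\rangle_B,\qquad B=(1-ZT)^{-1}Z.\tag{12}$$

For a monomial $G$, both sides factorize over the index $i$, with the same reordering sign. It is therefore enough to take $N=1$. Both sides vanish unless $G$ has equally many $\xi$'s and $\eta$'s, so take $G=\prod_\alpha\xi_{u_\alpha}\eta_{v_\alpha}$.

Wick's theorem gives $\langle G\rangle_Z=\det Z_{\mathbf{uv}}$, where $Z_{\mathbf{uv}}=(Z_{u_\alpha v_{\alpha'}})$. Expand $e^{\sum t_v\Omega_v}=\prod_v(1-t_v\xi_v\eta_v)$ and apply Wick's theorem to each term. The sum is

$$\det\begin{pmatrix}Z_{\mathbf{uv}}&-Z_{\mathbf u\,\cdot}T\\ Z_{\cdot\,\mathbf v}&1-ZT\end{pmatrix}=\det(1-ZT)\,\det\big(Z+ZT(1-ZT)^{-1}Z\big)_{\mathbf{uv}},$$

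by taking the Schur complement. The last matrix is $B$, which proves (12).

### B.2 Spinor slots

Let $\sigma$ send antisymmetrized products of the $f_i^\dagger,f_i$ to the corresponding products of $\xi_i,\eta^i$. Equivalently,

$$\sigma(\Gamma_{[\mu_1}\cdots\Gamma_{\mu_p]})=2^{p/2}\theta^{\mu_1}\cdots\theta^{\mu_p}.$$

By trace orthogonality of the products of $\Gamma$ matrices, the degree $p$ part of $\sigma(|\psi\rangle\langle\chi|)$ is $2^{p/2-N}$ times the bilinear $\Phi$ of Section 2.1.

For a single oscillator, $\sigma(f^\dagger f)=\xi\eta+\tfrac12$. So $\sigma$ sends a normal-ordered operator $:\!G(f^\dagger,f)\!:$ in slot $v$ to $e^{X_{vv}/2}G(\xi,\eta)$. Since $|0\rangle\langle0|=\prod_i(1-f_i^\dagger f_i)$ is the normal ordering of $e^\Omega$, we obtain

$$\sigma(|\psi\rangle\langle\chi|)=e^{X_{vv}/2}\big(e^{\Omega_v}\psi(\xi)\chi(\eta)\big).\tag{13}$$

### B.3 Assembly

Fix a component $H_v$ in every slot. Let $E$ be the diagonal projector onto the spinor slots. Let $\mathcal G(A)$ be the bracket $\langle\cdot\rangle_A$ of the product with $e^{2\Omega_v}H_v$ in each tensor slot and (13) in each spinor slot.

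The factors $e^{X_{vv}/2}$ shift $A$ to $Z=A+E/2$. We may therefore apply (12) with $T=2-E$. Now

$$1-ZT=(1-2A)(1-E/2).$$

Writing $C'=C(2A)$ and using $(1-E/2)^{-1}=1+E$, we find

$$B=\tfrac14\big[(1+E)\,C'\,(1+E)-(1-E)\big].$$

The term $1-E$ affects only diagonal entries in tensor slots. These do not contribute, because $X_{vv}H_v=0$ for a traceless field. Every other entry of $B$ is that of $C'$, multiplied by $\frac12$ for each end in a tensor slot. By (11),

$$[A^m]\,\mathcal G=\prod_v2^{p_v/2}\prod_{\rm spinor}2^{-N}\prod_{\rm tensor}2^{-a_v-b_v}\ \sum_MK_m(M)I_M .$$

The first product comes from the argument $2A$.

On the other hand, $[A^m]$ selects degree $p_v$ in slot $v$. In a tensor slot this part is $2^{r_v}\Omega^{r_v}H_v/r_v!$. In a spinor slot it is $2^{p_v/2-N}\Phi_v$.

Dividing by these powers of 2 leaves the factor $2^{p_v/2-r_v-a_v-b_v}=2^{-(a_v+b_v)/2}$ for each tensor slot, and 1 for each spinor slot. Inserting $\beta_v^{-1/2}$ from (2) and summing over components gives (5). ∎

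## Appendix C. Proof of Theorem 2

In this appendix $n$ is the number of vertices. Since $\sum a_v=\sum b_v$, the SU(N) invariants coincide with the U(N) invariants.

### C.1 The relations

For commuting parameters $x_u,y_v$,

$$\sum_{u,v}x_uy_vX_{uv}=\sum_{i=1}^N\Big(\sum_vy_v\frac{\partial}{\partial\eta^i_v}\Big)\Big(\sum_ux_u\frac{\partial}{\partial\xi_{u,i}}\Big).$$

This is a sum of $N$ commuting operators of square zero, so its $(N+1)$-th power vanishes. Comparing coefficients gives $\sum_{O'}X^{O'}/O'!=0$, where $O'$ runs over the matrices with any prescribed row and column sums of total $N+1$.

Multiply by $X^L/L!$ and apply the result to $H_1\cdots H_n$. Terms with a nonzero diagonal entry vanish by tracelessness. This proves (a).

### C.2 The admissible contractions span

The three quantities in (6) are additive. To prove (b), it suffices to show that an obstruction $O$ at $v$ is larger than every other zero-diagonal $O'$ with the same row and column sums.

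The total length of $O'$ is at most

$$\sum_{\rm arcs}\big(|\text{start}-v|+|\text{end}-v|\big).$$

This bound depends only on the row and column sums. It is attained exactly when (i) holds. We may therefore assume that $O'$ also satisfies (i).

Merge all vertices to the left of $v$ into one, and all vertices to the right into another. Then $O$ and $O'$ become $3\times3$ matrices with zero diagonal and equal row and column sums. So $O'=O+k(Q-P)$ after merging, with $P,Q$ as in Section 3.2.2.

Condition (iii) says that one of the entries $(1,3)$, $(3,2)$, $(2,1)$ of the merged $O$ is zero. Hence $k\ge0$. If $k>0$, then $O'$ has $k$ fewer rightward arcs, and is smaller.

If $k=0$, the rightward arcs of $O$ and $O'$ have the same starts and the same ends, counted with multiplicity. The same holds for the leftward arcs. By (ii), $O$ matches starts to ends in increasing order in each direction. This matching is the unique minimizer of $\sum\text{length}^2$, because exchanging the ends of two strictly nested arcs lowers that sum. So $O'$ is again smaller, and (b) follows.

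Every invariant form on the traceless tensors extends to an invariant form on all tensors, by complete reducibility. By the first fundamental theorem [18], the $I_M$ with $M\in\mathcal M$ therefore span the invariants. By (b), so do the admissible ones.

It remains to show that the number of admissible matrices equals the dimension.

### C.3 The dimension

Take the tensor product one factor at a time. The dimension is

$$\sum_{0=\gamma_0,\gamma_1,\dots,\gamma_n=0}\ \prod_v\operatorname{mult}\big(\gamma_v\text{ in }\gamma_{v-1}\otimes\mathcal P^{a_v,b_v}\big),\tag{14}$$

where the $\gamma_v$ are highest weights of U(N), that is, weakly decreasing vectors in $\mathbb Z^N$.

Consider one step $\gamma\to\gamma'$, of type $(a,b)$. By Pieri's rule, its multiplicity in $\Lambda^aV\otimes\Lambda^bV^*$ is the number of highest weights obtained both from $\gamma$ by raising $a$ distinct entries by one and from $\gamma'$ by raising $b$ distinct entries by one.

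This number vanishes unless $\gamma'-\gamma\in\{0,\pm1\}^N$. Suppose the difference has $a^\circ$ entries $+1$ and $b^\circ$ entries $-1$. We also need

$$j:=a-a^\circ=b-b^\circ\ge0 .$$

Let $s_c$ be the number of positions where $\gamma_i=\gamma'_i=c$. These positions are consecutive. The intermediate weight equals $\max(\gamma_i,\gamma'_i)$ wherever the two differ. In block $c$ it raises the first $x_c$ entries, where $x_c$ can be any integer in $[0,s_c]$.

Let $n_j$ be the number of choices with $\sum x_c=j$. By (10), the multiplicity in (14) is $n_j-n_{j-1}$. Note that

$$\sum_cs_c=N-a^\circ-b^\circ\ge2j .$$

We interpret this difference by bracket matching [19]. Use an opening letter $\mathsf o$ and a closing letter $\mathsf c$. Encode block $c$ as $\mathsf c^{\,s_c-x_c}\mathsf o^{\,x_c}$, and concatenate the blocks in any fixed order.

**Lemma.** *The number of these words with $j$ letters $\mathsf o$, all of them matched, is $n_j-n_{j-1}$.*

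*Proof.* In a word with an unmatched $\mathsf o$, change the leftmost unmatched $\mathsf o$ to $\mathsf c$. It is the first $\mathsf o$ of its block, so the block form is preserved. The matched pairs do not change.

The inverse changes the rightmost unmatched $\mathsf c$, which is the last $\mathsf c$ of its block. Such a letter exists in every word with $j-1$ letters $\mathsf o$, because the length is at least $2j$. So the words with $j$ letters $\mathsf o$ and some unmatched $\mathsf o$ number $n_{j-1}$. ∎

For a word $w$, let $\operatorname{ex}(w)$ be the number of $\mathsf o$'s minus the number of $\mathsf c$'s. Let $\operatorname{un}(w)$ be the number of unmatched $\mathsf o$'s. This is the maximum of $\operatorname{ex}$ over all suffixes, including the empty one. Hence

$$\operatorname{un}(w'w)=\max\big(\operatorname{un}(w),\ \operatorname{un}(w')+\operatorname{ex}(w)\big).\tag{15}$$

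### C.4 Counting admissible matrices

We use the Burge correspondence in its growth diagram form [17, Sec. 4.4], applied to a triangular shape with empty diagonal cells. It attaches partitions $\pi(s,t)$, $s\le t$, to any multiset of intervals $[u,u']$ with $1\le u<u'\le n$. Put

$$\lambda_v=\pi(v,v+1),\qquad \mu_v=\pi(v-1,v+1),\qquad \nu_v=\pi(v,v),$$

and let $\ell$ denote the number of rows. The facts we need are these.

- **(B1)** The sequence $(\lambda_0,\mu_1,\lambda_1,\dots,\mu_n,\lambda_n)$ determines the multiset. The sequences that occur are exactly those with $\lambda_0=\lambda_n=\varnothing$ in which $\lambda_{v-1}/\mu_v$ and $\lambda_v/\mu_v$ are vertical strips (at most one box in each row). The sizes of these two strips count the intervals with right end $v$ and with left end $v$, respectively.
- **(B2)** Among the intervals with $u\le s$ and $u'\ge t$, the largest sub-multiset with no strictly nested pair has size $\ell(\pi(s,t))$.
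- **(B3)** To obtain $\nu_v$, start from the row-wise maximum of $\lambda_{v-1}$ and $\lambda_v$, and move down the rows with a carry that is initially zero. In a row where $\mu_v$ is shorter than both, increase the carry by one. In a row where all three agree and the carry is positive, add a box and decrease the carry by one.

Fix $v$, and put $\hat\ell=\max(\ell(\lambda_{v-1}),\ell(\lambda_v))$. In rows where $\lambda_{v-1}$ and $\lambda_v$ differ, $\mu_v$ equals their minimum. In each nonempty row where they agree, write $\mathsf o$ if $\mu_v$ is shorter and $\mathsf c$ otherwise. Reading downward gives a word $w$.

Each block of equal rows contributes $\mathsf c^{\,s-x}\mathsf o^{\,x}$, where $s$ is the size of the block, and every $0\le x\le s$ is allowed. The carry after row $\hat\ell$ is $\operatorname{un}(w)$, so (B3) gives

$$\ell(\nu_v)=\hat\ell+\operatorname{un}(w).\tag{16}$$

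Apply this separately to the rightward and the leftward arcs of $M$, with superscripts $+$ and $-$. Let $\rho$ be the number of rightward arcs with an end at $v$. If $\lambda^+$ changes in $g$ rows at $v$, and $w^+$ has $j^+$ letters $\mathsf o$, then $\rho=g+2j^+$ and $w^+$ has length $\hat\ell^+-g$. Thus

$$\rho=\hat\ell^++\operatorname{ex}(w^+).\tag{17}$$

We now translate the three alternatives in (iii), using (B2). The largest multiset satisfying (i) and (ii) has size

- $\ell(\nu_v^+)+\ell(\lambda^-_{v-1})$, if no leftward arc ends at $v$;
- $\ell(\nu_v^+)+\ell(\lambda^-_v)$, if no leftward arc starts at $v$;
- $\rho+\ell(\nu_v^-)$, if no rightward arc has $v$ in its interior.

In the last case we used that rightward arcs with an end at $v$ are never strictly nested. So there is no obstruction at $v$ exactly when

$$\ell(\nu_v^+)+\hat\ell^-\le N\qquad\text{and}\qquad \rho+\ell(\nu_v^-)\le N .$$

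By (15)–(17), these two conditions together are equivalent to

$$\operatorname{un}(w^-w^+)\le N-\hat\ell^+-\hat\ell^-.\tag{18}$$

In particular, $\hat\ell^++\hat\ell^-\le N$ for admissible $M$. We may therefore define a highest weight $\gamma_v$ whose positive entries are the rows of $\lambda_v^+$, and whose negative entries are minus the rows of $\lambda_v^-$ in reverse order. Then $\gamma_v-\gamma_{v-1}\in\{0,\pm1\}^N$.

Conversely, fix any sequence of highest weights from $0$ to $0$ with this property. No entry passes from positive to negative or back in one step, so the right side of (18) equals $s_0\geq0$. The blocks of $w^+$ and $w^-$ are the blocks of Section C.3 with $c>0$ and $c<0$.

By (B1), the matrices belonging to this sequence correspond to independent choices of $w^+,w^-$ at each vertex. If $w^-w^+$ has $j$ letters $\mathsf o$, then

$$a_v=|\lambda^+_v/\mu^+_v|+|\lambda^-_{v-1}/\mu^-_v|=a^\circ+j,\qquad b_v=|\lambda^+_{v-1}/\mu^+_v|+|\lambda^-_v/\mu^-_v|=b^\circ+j .$$

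Condition (18) says that $w^-w^+\mathsf c^{\,s_0}$ has no unmatched $\mathsf o$. Place block $0$ last in the Lemma. A word with no unmatched $\mathsf o$ must then have $x_0=0$, so the Lemma counts exactly these words.

There are therefore $n_j-n_{j-1}$ admissible choices at $v$, which is the multiplicity in (14). Multiplying over $v$ and summing over the sequences shows that the number of admissible matrices equals the dimension. Since the admissible $I_M$ span, they form a basis. ∎

## Appendix D. Proof of Theorem 3

With three vertices, no two arcs are strictly nested. There is no obstruction at vertex 1 or 3, because at most $a_v+b_v\le N$ arcs meet such a vertex. At vertex 2 all $d$ arcs of $M_k$ satisfy (i), and (iii) requires removing at least $k$ of them. So $M_k$ is admissible exactly when $d-k\le N$. By Theorem 2, the dimension is $\max(0,\kappa-e+1)$.

Consider the polynomial $G(Z)=\sum_kI_{M_k}Z^{M_k}$, which is homogeneous of degree $d$. If $e>0$, relation (7) says that all its derivatives of order $e-1$ vanish at the matrix of ones. By Euler's identity, so do all derivatives of lower order.

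Setting $Z_{13}=q$ and all other entries to 1 shows that $(1-q)^e$ divides $\sum_kI_{M_k}q^k$. Expanding $(1-q)^{-e}$ identifies the quotient:

$$\sum_{k=0}^\kappa I_{M_k}q^k=(1-q)^e\sum_{j=0}^{\kappa-e}J_jq^j .$$

The $J_j$ therefore span the invariants, and by the dimension count they form a basis. Substituting $q=Z^Q/Z^P$ gives

$$G(Z)=(Z^P-Z^Q)^e\sum_jJ_j\,Z^{M_j-eP}.$$

In (5), the powers of 2 in the normalization cancel those in $C=2F/\Delta$. The relevant part of $W_m$ is thus

$$(\beta_1\beta_2\beta_3)^{-1/2}\,[A^m]\ \Delta^{N-d}\,G(F).$$

Direct expansion gives

$$F^P-F^Q=(xy+z)(yz+x)(zx+y)-(xy-z)(yz-x)(zx-y)=2xyz\,\Delta .$$

Together with $A_{13}=-y$, this yields (9). ∎
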